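\documentclass[aps,amsmath,amssymb]{revtex4}
\usepackage{times}
\newcommand{\cR}{\mathcal R}
\newcommand{\tg}{\tilde g}

\begin{document}
\title{A Sharp Condition for the Pure Breathing Mode of Gravitational Waves in $\mathbf{f(R)}$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine from the full nonlinear vacuum equations which metric $f(R)$ models can carry a pure breathing mode of Gravitational Waves (GWs) to null infinity. For $f(0)=0$, $f'(0)=1$ and strictly monotone $f'$, this is possible if and only if $\int dR/[f'(R)-1]^2$ converges on at least one side of $R=0$. For the power law model $f(R)=R+\alpha|R|^n$ the condition is $1<n<3/2$, although the scalar field is massless for all $1<n<2$. In the range $1<n<3/2$ we construct exact solutions without symmetry, with freely prescribed small plus, cross and breathing waveforms and no longitudinal mode at order $1/r$. For $\alpha>0$ we also show that a spherical pulse emitted at a large radius arrives almost undistorted if $n<3/2$, while its $1/r$ amplitude tends to zero if $3/2\le n\le2$.
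\end{abstract}

\maketitle

\section*{1. Introduction}

Polarization has been used to compare theories of gravity since 1973, when Eardley, Lee and Lightman sorted weak null Gravitational Waves (GWs) into six classes \cite{eardley}. General Relativity (GR) has only the plus and cross modes, and belongs to the class $N_2$. Brans-Dicke theory adds a transverse breathing mode, and belongs to $N_3$. Metric $f(R)$ gravity also contains a scalar field \cite{sotiriou}. In a model such as $R+\alpha R^2$ this field is massive and excites a mixture of breathing and longitudinal modes \cite{liang}. It has therefore been stated that $f(R)$ gravity has no massless limit \cite{gong}.

Gogoi and Goswami \cite{gogoi} found that the scalar mass in the model $\alpha R^n$ vanishes on de Sitter space for $n=2$. They concluded that $\alpha R^2$ is the only metric $f(R)$ model with a pure breathing mode. Du and Li \cite{du} later examined massless de Sitter points of other models, and recent polarization studies include \cite{radha,sriv}. These analyses are linear and have finite $f''$, so their scalar field is the perturbation $\delta R$ itself. A wave of class $N_3$ has $\delta R=0$, and thus a pure breathing mode on de Sitter space is a short wavelength approximation. Nor can one pass to the flat background in $\alpha R^2$, as was done in \cite{gogoi}. The linear spectrum there is now known to be empty \cite{hell,barker}, as it is for all analytic models with $f(0)=f'(0)=0$ \cite{casado}.

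Power law corrections $R+\alpha R^n$ were considered by Alves, Miranda and de Araujo \cite{alves} for $n\le-1$ and $n\ge2$. They found a longitudinal mode in every case. Expansions at null infinity are available for Brans-Dicke theory \cite{hou,tahura}; see also \cite{maibach} for asymptotic flatness beyond GR. Small spherical Einstein-scalar fields with a class of potentials are treated in \cite{liu}. For $\square\phi=|\phi|^{q-1}\phi$ on a fixed flat spacetime, $q=2$ is the familiar border between short and long range self-interaction \cite{yang}. To our knowledge, no condition on $f$ has been given that is both necessary and sufficient for breathing radiation.

In this work we obtain such a condition for models with a nondegenerate flat vacuum, without linearizing and without assuming a power series in $1/r$. A pure breathing mode can reach infinity exactly when
\begin{equation}\label{crit}
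\int\frac{dR}{[f'(R)-f'(0)]^2}
\end{equation}
converges on at least one side of $R=0$. Infinitely many models satisfy this, and a vanishing mass is not enough for it.

Section 2 fixes the class of models and defines the wave zone. Section 3 finds the polarization modes seen there. We prove that the condition is necessary in Section 4 and sufficient in Section 5. Waves without symmetry carrying all three modes are constructed in Section 6. Section 7 follows a pulse forward in time on both sides of the threshold, and Section 8 discusses the results.

\section*{2. Scalar and Tensor Fields in the Wave Zone}

We use the signature $(-+++)$, spacetime indices $a,b,\dots$ and spatial indices $i,j$. With $F=f'(R)$, the vacuum equations of the action $\frac1{2\kappa}\int d^4x\sqrt{-g}\,f(R)$ and their trace are
\begin{align}
FG_{ab}&=\nabla_a\nabla_bF-g_{ab}\square F+\tfrac12(f-RF)g_{ab},\label{field}\\
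3\,\square F&=2f-RF.\label{trace}
\end{align}
Throughout, $R$ takes values in a small interval around zero, on which we assume
\begin{equation}\label{class}
f\in C^1,\qquad f(0)=0,\qquad f'(0)=1,\qquad f'\ \text{strictly monotone}.
\end{equation}
Then $R=\cR(F-1)$, where $\cR$ is continuous and monotone and $\cR(0)=0$. Our main example is
\begin{equation}\label{model}
f(R)=R+\alpha|R|^n,\quad \alpha\ne0,\ n>1;\qquad |\cR(s)|=\Big|\frac{s}{n\alpha}\Big|^{q},\quad q=\frac1{n-1}.
\end{equation}
Since $f$ need not be smooth, a solution will mean a pair $(g,F)$ of class $C^1$ which satisfies Eq.\ (\ref{field}) and $R=\cR(F-1)$ in the sense of distributions. This includes all classical solutions.

Put $\phi=\ln F$ and $\tg=Fg$. The usual conformal transformation \cite{sotiriou}, which extends to $C^1$ fields by approximation, gives
\begin{equation}\label{einstein}
\tilde R_{ab}=\tfrac32\,\partial_a\phi\,\partial_b\phi+V\tg_{ab},\qquad
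\tilde\square\phi=\tfrac23V'(\phi),\qquad
V(\phi)=\tfrac12e^{-2\phi}\int_0^{e^\phi-1}\cR(s)\,ds .
\end{equation}
Conversely, for a solution of Eq.\ (\ref{einstein}) the metric $g=e^{-\phi}\tg$ has Ricci scalar $2F(V'+2V)=\cR(F-1)$ and solves Eq.\ (\ref{field}). Writing $\lesssim$ for an inequality up to a constant factor, we have
\begin{equation}\label{Vbound}
|V'|\lesssim|\cR(e^\phi-1)|,\qquad |V|\lesssim|\phi|\,|\cR(e^\phi-1)| .
\end{equation}
In the model (\ref{model}) the squared scalar mass $\frac23V''(0)$ vanishes for all $1<n<2$.

For a small fixed $s_0>0$ we define
\begin{equation}
J_\pm=\int_0^{s_0}\frac{|\cR(\pm s)|}{s^3}\,ds .
\end{equation}
Exchanging the order of integration gives $2J_\pm=\int_0^{s_0}(s^{-2}-s_0^{-2})\,d|\cR(\pm s)|$. Hence $J_\pm$ is finite exactly when the integral (\ref{crit}) converges on the side where $\pm(f'-1)>0$. For the model (\ref{model}) this means $q>2$, i.e.\ $n<3/2$. We shall use the identity
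\begin{equation}\label{subst}
\int_{r_0}^\infty r\,|\cR(\pm c/r)|\,dr=c^2\int_0^{c/r_0}\frac{|\cR(\pm s)|}{s^3}\,ds,\qquad c>0 .
\end{equation}
If $J_\pm$ is finite, monotonicity and integration over $[s,2s]$ also give $\cR(\pm s)=o(s^2)$.

Now take coordinates $(t,x^i)$ and set $r=|x|$, $\omega=x/r$ and $u=t-r$. We write $k_a=\partial_au$ and $P_{ij}=\delta_{ij}-\omega_i\omega_j$, and a dot denotes $\partial_u$. By a \emph{wave zone} we mean a region $r>r_0$, with $(u,\omega)$ in an open subset of $\mathbb R\times S^2$, in which as $r\to\infty$
\begin{gather}
r(g_{ab}-\eta_{ab})\to h_{ab}(u,\omega),\qquad r(F-1)\to\psi(u,\omega),\qquad \partial g,\ \partial F=O(1/r),\label{wz1}\\
|g^{ab}k_ak_b|+|\square u+2/r|\lesssim e(r),\qquad \int^\infty e(r)\,dr<\infty,\label{wz2}
\end{gather}
locally uniformly in $(u,\omega)$. The first line says that the fields have $1/r$ waveforms. The second says that $u$ is asymptotically a retarded time and $r$ a luminosity distance. Bondi-Sachs coordinates with their usual fall-off satisfy these conditions on the metric.

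\section*{3. Geodesic Deviation and Newman-Penrose Amplitudes}

Place a detector at distance $L$ in the direction $\omega$, which we take as the $z$ axis. Introduce coordinates $y^a$ by $x^a=(u_0+L,L\omega)+y^a$. By Eq.\ (\ref{wz1}), as $L\to\infty$ the field $L(\tg-\eta)$ converges locally uniformly in $y$ to the plane wave $\tilde h=h+\psi\eta$, evaluated at $u=u_0+y^0-y^3$.

The nonlinear parts of the Christoffel symbols, and their products, are $O(L^{-2})$. So $L$ times the curvature converges, as a distribution in $y$, to the linearized curvature of this plane wave. The right side of the Ricci equation (\ref{einstein}) is $o(1/L)$ by Eq.\ (\ref{Vbound}). Therefore
\begin{equation}\label{symbol}
k_{(a}\ddot{\tilde h}_{b)c}k^c-\tfrac12k_ak_b\,\ddot{\tilde h}{}^c{}_c=0 .
\end{equation}
This is equivalent to $\ddot{\tilde h}_{bc}k^c=\frac12k_b\ddot{\tilde h}{}^c{}_c$, whose general solution is $\ddot{\tilde h}_{ab}=\ddot C_{ab}+k_{(a}\xi_{b)}$. Here $C_{ab}$ is the spatial, transverse and traceless part of $h_{ab}$, and the term with $\xi$ carries no curvature. Adding the contribution of $-\psi\eta$, we find for the physical metric $g$
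\begin{equation}\label{tidal}
r\,R_{itjt}\ \longrightarrow\ -\tfrac12\big(\ddot C_{ij}-\ddot\psi\,P_{ij}\big).
\end{equation}
Two test masses with separation $S^j$ have the relative acceleration $-R_{itjt}S^j$, which is thus transverse at order $1/r$. With $C_+=C_{xx}$ and $C_\times=C_{xy}$, the Newman-Penrose amplitudes in the conventions of \cite{gogoi} are
\begin{equation}\label{NP}
r\Psi_2\to0,\qquad r\Psi_3\to0,\qquad r\Psi_4\to\ddot C_+-i\ddot C_\times,\qquad r\Phi_{22}\to-\ddot\psi .
\end{equation}
So a scalar mode in a wave zone is always a pure breathing mode, and it is present exactly when $\ddot\psi\not\equiv0$. It remains to find the models in which this can happen.

\section*{4. Condition for the Existence of the Breathing Mode}

We test the trace equation against an approximate free wave, an idea which goes back to Glassey \cite{glassey} in flat space. Suppose that $\psi>0$ at some point. Choose $c>0$ and a nonzero smooth function $\chi(u,\omega)\ge0$ of compact support, with $\psi\ge2c$ on its support. For $r\ge r_1$, with $r_1$ large, we have there $c/r\le F-1\lesssim1/r$. Since $2f-RF=R(1+o(1))$, this quantity has a fixed sign on the support, and
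\begin{equation}\label{lower}
|2f-RF|\ge\tfrac12|\cR(c/r)| .
\end{equation}

Let $\zeta(r)\ge0$ be a smooth cutoff supported in $[r_1,2L]$ and equal to $1$ on $[r_1+1,L]$, with $|\zeta^{(j)}|\lesssim r^{-j}$ for $j\le2$, uniformly in $L$. An angular coordinate $\vartheta$ has $\partial\vartheta=O(1/r)$, while $g^{ab}k_a\partial_b\vartheta$ and $\square\vartheta$ are $O(r^{-2})$. Also $g^{ab}k_a\partial_br=-1+O(1/r)$ and $\square r=O(1/r)$. Together with Eq.\ (\ref{wz2}), these give
$$
\square\chi=-\frac{2\dot\chi}{r}+O(e+r^{-2}),\qquad
\nabla\chi\cdot\nabla\frac\zeta r=-\dot\chi\Big(\frac\zeta r\Big)'+O(r^{-3}),\qquad
\square\frac\zeta r=O(r^{-3}).
$$
The terms of order $\zeta/r^2$ cancel in the product rule, leaving
\begin{equation}
\square\Big(\frac{\chi\zeta}{r}\Big)=-\frac{2\dot\chi\,\zeta'}{r}+O\Big(\frac er+\frac1{r^3}\Big).
\end{equation}
Multiply Eq.\ (\ref{trace}) by $\chi\zeta/r$ and integrate by parts. The volume element is comparable to $r^2du\,dr\,d\omega$, so Eq.\ (\ref{lower}) gives
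\begin{equation}
\int_{r_1+1}^{L}r\,|\cR(c/r)|\,dr\lesssim
\Big|\int(F-1)\,\square\Big(\frac{\chi\zeta}r\Big)\sqrt{-g}\,d^4x\Big|
\lesssim\int_{r_1}^{2L}\big(|\zeta'|+e+r^{-2}\big)dr .
\end{equation}
The right side stays bounded as $L\to\infty$. By Eq.\ (\ref{subst}), $J_+$ is finite. The case $\psi<0$ is the same. No symmetry or smallness was used, and we have proved the following.

\medskip\noindent
{\bf Result 1.} \emph{In any wave zone of any vacuum solution, $\psi$ can be positive somewhere only if $J_+<\infty$, and negative somewhere only if $J_-<\infty$. If both integrals diverge, only the plus and cross modes occur at order $1/r$.}

\section*{5. Exact Breathing Waves with Spherical Symmetry}

For the converse we use double null coordinates, as in \cite{christodoulou,dafermos}:
$$
\tg=-N\,du\,dv+\rho^2d\Omega^2,\qquad \nu=\rho_u,\quad\lambda=\rho_v,\quad Q=1-V\rho^2 .
$$
Here $v=t+r$, and subscripts denote derivatives. The equations (\ref{einstein}) become
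\begin{gather}
(\nu/N)_u=-\tfrac34\rho\phi_u^2/N,\qquad
\rho\rho_{uv}+\lambda\nu=-\tfrac14NQ,\qquad
\rho\phi_{uv}+\nu\phi_v+\lambda\phi_u=-\tfrac16N\rho V',\label{S123}\\
(\ln N)_{uv}=-2\rho_{uv}/\rho-\tfrac32\phi_u\phi_v+\tfrac12NV,\label{S4}\\
\mathcal C\equiv\lambda_v-\lambda(\ln N)_v+\tfrac34\rho\phi_v^2=0 .\label{S5}
\end{gather}
Put $N=-2\nu K$, $Y=\rho\phi$ and $Z=(\frac12KQ-\lambda)/\rho$. The three equations (\ref{S123}) take the first order form
\begin{gather}
\rho_u=\nu,\qquad Y_u=p,\qquad(\ln K)_u=\frac{3\rho\phi_u^2}{4\nu},\qquad(\rho\lambda)_u=\tfrac12\nu KQ,\label{ueq}\\
\nu_v=\nu Z,\qquad p_v=\nu\big(\phi Z+\tfrac13K\rho V'\big),\label{veq}
\end{gather}
where $\phi_u=(p-\phi\nu)/\rho$. These imply $\lambda_u=\nu Z=\nu_v$. Hence $\lambda=\rho_v$ holds everywhere if it holds on one ray $u=\mathrm{const}$.

We first check that the other two equations follow. For a continuous solution of Eqs.\ (\ref{ueq}) and (\ref{veq}) with smooth data on that ray, $\rho,\phi,K,\lambda$ and $Z$ are $C^1$, and $\phi_{uv}$ is continuous. Differentiation gives
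\begin{align}
Z_u&=-\frac{2\nu Z}\rho+\frac{3KQ\phi_u^2}{8\nu}-\tfrac12K\rho V'\phi_u-KV\nu,\label{Zu}\\
(\ln K)_{uv}&=-\frac{3KQ\phi_u^2}{8\nu}-\tfrac32\phi_u\phi_v+\tfrac12K\rho V'\phi_u .\notag
\end{align}
Their sum is Eq.\ (\ref{S4}). Using this and Eq.\ (\ref{S123}), we find
\begin{align*}
\rho\lambda_{vu}&=-\nu\lambda_v-2\lambda\nu Z-\tfrac14NQ(\ln N)_v+\tfrac14N\rho^2V'\phi_v+\tfrac12NV\rho\lambda,\\
-\rho\,[\lambda(\ln N)_v]_u&=(\lambda\nu+\tfrac14NQ)(\ln N)_v+2\lambda\nu Z+\tfrac32\rho\lambda\phi_u\phi_v-\tfrac12NV\rho\lambda,\\
\rho\,[\tfrac34\rho\phi_v^2]_u&=-\tfrac34\rho\nu\phi_v^2-\tfrac32\rho\lambda\phi_u\phi_v-\tfrac14N\rho^2V'\phi_v .
\end{align*}
These add up to $\rho\,\mathcal C_u=-\nu\,\mathcal C$, i.e.\ $(\rho\,\mathcal C)_u=0$. So Eq.\ (\ref{S5}) also needs to be imposed on one ray only.

Now let $\psi(u)$ be a $C^2$ function of any size which vanishes for $u\ge U>0$, and put $\bar\psi(u)=\max_{[u,U]}|\psi|$. Assume first that both $J_\pm$ are finite. We work on the strip $0\le u\le U$, $v\ge v_0$, where $r=(v-u)/2\ge r_0=(v_0-U)/2$. Let $\mathcal K$ be the closed convex set of continuous pairs $(\nu,p)$ with
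\begin{equation}
|\nu+\tfrac12|\le b/r,\qquad|p-\dot\psi|\le\bar\psi/(2U).
\end{equation}
The constant $b$ is fixed below, and $r_0$ is then taken large. For such a pair, integrate Eq.\ (\ref{ueq}) from the flat values $\rho=r$, $Y=0$, $K=1$, $\lambda=\frac12$ on $u=U$, and define
\begin{equation}\label{map}
\nu^*=-\tfrac12\exp\Big(-\int_v^\infty Z\,dv\Big),\qquad
p^*=\dot\psi-\int_v^\infty\nu^*\big(\phi Z+\tfrac13K\rho V'\big)dv .
\end{equation}

For large $r_0$ we have $|\rho-r|\le1$ and $|Y-\psi|\le\bar\psi/2$. Hence $|e^\phi-1|\le2\bar\psi/r$ and $\phi_u=O(1/r)$. Since $\cR(s)=o(s^2)$, Eq.\ (\ref{Vbound}) gives $V'=o(r^{-2})$ and $V\rho^2=o(1/r)$. It follows that
\begin{equation}\label{est}
K=1+O(1/r),\qquad
\lambda-\tfrac12=-\frac1{2\rho}\int_u^U\nu(KQ-1)\,du=O(r^{-2}),\qquad Z=O(r^{-2}),
\end{equation}
with constants independent of $b$. So we can fix $b$ such that $|\nu^*+\frac12|\le b/r$. By Eq.\ (\ref{subst}),
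\begin{equation}\label{pstar}
|p^*-\dot\psi|\lesssim\frac{\bar\psi}{r^2}+\bar\psi^2\sum_\pm\int_0^{2\bar\psi/r}\frac{|\cR(\pm s)|}{s^3}\,ds ,
\end{equation}
so that $|p^*-\dot\psi|\le\bar\psi/(2U)$ for large $r_0$. Thus Eq.\ (\ref{map}) maps $\mathcal K$ into itself.

The tails of the integrals (\ref{map}) are small uniformly over $\mathcal K$, so the map is continuous for locally uniform convergence. On bounded sets $\rho,\phi,K,\lambda$ and $Z$ are Lipschitz in $u$, uniformly over $\mathcal K$, and $V'$ is uniformly continuous. Hence the images $(\nu^*,p^*)$ are equicontinuous in $u$. They are also uniformly Lipschitz in $v$. By the Arzel\`a-Ascoli and Schauder-Tychonoff theorems, the map has a fixed point.

If only $J_+$ is finite, take $\psi$ non-increasing. Then $\bar\psi=\psi$ and $Y\ge\psi/2\ge0$, so only the upper sign occurs in the estimates and the proof is unchanged. If only $J_-$ is finite, take $\psi$ non-decreasing.

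At the fixed point Eq.\ (\ref{Zu}) gives $Z_u=O(r^{-2})$. Hence $\nu$ and $N$ are $C^1$, with $N_u=O(1/r)$. On $u=U$ we have $N=1$ and $\phi=\phi_u=N_u=\mathcal C=0$. So all field equations hold, and the solution joins Minkowski space in a $C^1$ manner.

It remains to verify the wave zone conditions. By Eq.\ (\ref{pstar}), $p\to\dot\psi$ and $r(F-1)\to\psi$ uniformly. With $M(u)=\frac34\int_u^U\dot\psi^2du$ we obtain in turn
$$
K=1+\frac{2M}r+o(r^{-1}),\qquad Z=\frac M{r^2}+o(r^{-2}),\qquad-2\nu=1-\frac{2M}r+o(r^{-1}).
$$
Thus $N=1+o(1/r)$. Since $\rho=r+O(1/r)$, we get $r(g-\eta)\to-\psi\eta$. Equation (\ref{veq}) gives $Y_v=o(1/r)$, and so $\phi_v$, $\phi_{uv}$ and $N_v$ are $O(r^{-2})$. This proves Eq.\ (\ref{wz1}). Finally $g^{ab}k_ak_b=0$, and
$$\square u=-4e^\phi N^{-1}(\lambda/\rho-\phi_v/2)=-2/r+O(r^{-2}),$$
which proves Eq.\ (\ref{wz2}). Combining this with Result 1, we arrive at our main result.

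\medskip\noindent
{\bf Result 2.} \emph{A model satisfying Eq.\ (\ref{class}) has a vacuum solution with a breathing mode in a wave zone if and only if the integral (\ref{crit}) converges on at least one side of $R=0$. If it converges on both sides, every $C^2$ waveform $\psi(u)$ vanishing for $u\ge U$ occurs on $0\le u\le U$, with no other mode at order $1/r$. For $f=R+\alpha|R|^n$, $n>1$, the condition is $n<3/2$, for either sign of $\alpha$.}

\section*{6. Exact Waves with Three Polarization Modes}

We now drop the symmetry. We assume that $\cR\in C^2$, $\cR'(0)=0$ and
\begin{equation}\label{margin}
|\cR''(s)|\lesssim|s|^\delta\quad\text{for some }0<\delta\le1 .
\end{equation}
This covers the whole range $1<n<3/2$, with $\delta=\min(1,q-2)$. It gives $|V^{(j)}|\lesssim|\phi|^{3+\delta-j}$ for $j\le3$.

Let $\psi(u,\omega)$ and a symmetric, transverse, traceless $C_{ij}(u,\omega)$ be smooth and vanish for $u\ge U$. Let their $C^6$ norms on $\Sigma=[-2,U]\times S^2$ be at most $\epsilon\le1$. We build an approximate solution in the manner of Choquet-Bruhat \cite{choquet}, and correct it backwards from infinity, as Lindblad and Schlue did for model wave systems \cite{lindblad}. Since $V'$ may be only $C^2$, we can differentiate the equations only twice.

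\emph{Approximate solution.} Put $\phi_0=\psi/r$ and
$$
\gamma_{ta}=\eta_{ta},\qquad\gamma_{ij}=\delta_{ij}+\frac{C_{ij}}r+\frac{AP_{ij}+\omega_iB_j+B_i\omega_j}{r^2},
$$
where $A$ and $B_i$ depend on $(u,\omega)$ and $\omega_iB_i=0$. Transversality gives $\partial_j(C_{ij}/r)=W_i(u,\omega)/r^2$, with $\omega_iW_i=-C_{ij}P_{ij}=0$. Since $\square_\eta(C_{ij}/r)=O(r^{-3})$, we find
\begin{equation}
R_{ab}(\gamma)=\frac1{r^2}\Big[k_{(a}(\dot W-\ddot B)_{b)}+k_ak_b\big(\tfrac12C_{ij}\ddot C_{ij}+\tfrac14\dot C_{ij}\dot C_{ij}-\ddot A\big)\Big]+O(r^{-3}).
\end{equation}
The terms in $A$ and $B$ come from the expression in Eq.\ (\ref{symbol}). The quadratic terms are those of a plane wave, because only $u$ derivatives contribute to them at this order. We choose
$$
\dot B_i=W_i,\qquad\ddot A=\tfrac12C_{ij}\ddot C_{ij}+\tfrac14\dot C_{ij}\dot C_{ij}-\tfrac32\dot\psi^2,\qquad A=B_i=0\ \text{ for }u\ge U .
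$$
Then $R_{ab}(\gamma)-\frac32\partial_a\phi_0\partial_b\phi_0=O(r^{-3})$. The contracted Christoffel symbols
$\Gamma_a(\gamma)=\gamma^{cd}(\partial_c\gamma_{da}-\frac12\partial_a\gamma_{cd})$
are $O(r^{-2})$, and $C_{ab}k^b=0$. Hence also $\square_\gamma\phi_0=O(r^{-3})$. Both bounds persist after applying two of the vector fields $X\in\{\partial_i,\ x_i\partial_j-x_j\partial_i\}$.

\emph{Equation for the remainder.} Write $\Phi_0=(\gamma-\eta,\phi_0)$ and $w=(\tg-\gamma,\phi-\phi_0)$. Following the method of gauge source functions \cite{friedrich}, put $\Upsilon_a=\Gamma_a(\tg)-\Gamma_a(\gamma)$ and replace $\tilde R_{ab}$ in Eq.\ (\ref{einstein}) by $\tilde R_{ab}-\tilde\nabla_{(a}\Upsilon_{b)}$. The system becomes
\begin{equation}\label{reduced}
\tg^{cd}\partial_c\partial_dw=\mathcal N+\mathcal P+\mathcal E .
\end{equation}
Here $\mathcal E=O(r^{-3})$ is the error found above, and $\mathcal P$ consists of constant multiples of $V\tg$ and $V'$. Each term of $\mathcal N$ is a product of three factors: a smooth function of $(\Phi_0,\partial\Phi_0,w)$; one of $\partial\Phi_0,\partial^2\Phi_0,\partial w$; and one of $w,\partial w$.

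Multiply $\tg^{cd}-\eta^{cd}$ and the right side of Eq.\ (\ref{reduced}) by a cutoff $\theta(u)$, equal to $0$ for $u\le-2$ and to $1$ for $u\ge-1$. Replace $V$ by smooth potentials $V_T$ which obey the same bounds and tend to $V$ in $C^1$ as $T\to\infty$. We solve backwards from $w=\partial_tw=0$ at $t=T$.

By the standard local theory \cite{hkm,sogge}, a smooth solution exists and continues as long as the coefficients stay close to $\eta$ and $(w,\partial_tw)$ stays bounded in $H^3\times H^2$. It vanishes for $u\ge U$, by finite speed of propagation. All terms other than $\square_\eta w$ are therefore supported in the shell $S_t=\{-2\le u\le U\}$, where $r\simeq t$. After division by the coefficient of $-\partial_t^2$, the principal part is $\square_\eta+G^{cd}\partial_c\partial_d$. Here $G^{tt}=0$, and $G$ is a smooth function of $(\theta,\Phi_0,w)$ which vanishes for $\Phi_0=w=0$.

\emph{Energy estimate.} Define
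$$
E(t)=\sum_{|I|\le2}\|\partial X^Iw\|_{L^2(\mathbb R^3)},\qquad
|y|_t=\sum_{|I|\le2}\|X^Iy\|_{L^2(S_t)}\simeq t\,\|y\|_{H^2(\Sigma)},
$$
and suppose $E\le1$. Integration from $u=U$ gives $|w|_t+|\partial w|_t\lesssim E$. As $\Sigma$ is three dimensional, $H^2(\Sigma)$ is an algebra contained in $L^\infty\cap W^{1,4}$. In particular the chain rule gives $\|V'(\phi)\|_{H^2}\lesssim\|\phi\|_{H^2}^{2+\delta}$, and likewise for $V$. Hence
\begin{equation}\label{sources}
\|(w,\partial w)\|_{L^\infty(S_t)}\lesssim E/t,\qquad
|\mathcal N|_t\lesssim(\epsilon+E)E/t,\qquad
|\mathcal P|_t+|\mathcal E|_t\lesssim t^{-1-\delta}.
\end{equation}

The commutators need one more inequality. Let $y$ vanish on $u=U$. Integration in $u$ gives $\sup_u\|y\|_{L^2(S^2)}\lesssim t^{-1}\|\partial y\|_{L^2(S_t)}$. The trace theorem gives $\sup_u\|y\|_{H^{1/2}(S^2)}\lesssim\|y\|_{H^1(\Sigma)}\lesssim\|\partial y\|_{L^2(S_t)}$. Interpolating,
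\begin{equation}\label{interp}
\sup_u\|y\|_{H^{\delta/4}(S^2)}\lesssim t^{-1+\delta/2}\|\partial y\|_{L^2(S_t)} .
\end{equation}
On $S^2$ we have $H^{1+\delta/4}\subset L^\infty$, and the product of an $H^{\delta/4}$ function with an $H^1$ function lies in $L^2$. Therefore
\begin{equation}\label{product}
\|Xw\|_{L^\infty(S_t)}\lesssim t^{-1+\delta/2}E,\qquad
\|yz\|_{L^2(S_t)}\lesssim t^{-1+\delta/2}\|\partial y\|_{L^2(S_t)}\sum_{|I|\le1}\|X^Iz\|_{L^2(S_t)} .
\end{equation}

Commuting $X^I$ with the principal part produces terms $(X^{I_1}G)\,\partial\partial_iX^{I_2}w$, with $|I_1|+|I_2|\le2$ and $|I_2|\le1$. In these, the product $X^2w\,\partial\partial_iw$ is controlled by the second inequality of Eq.\ (\ref{product}). All other factors coming from $G$ are bounded in $L^\infty$ by a multiple of $(\epsilon+t^{\delta/2}E)/t$, and so is $\partial G$. The energy inequality now gives
\begin{equation}
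E(t)\le c_0\int_t^T\Big[\big(\epsilon+s^{\delta/2}E\big)\frac Es+s^{-1-\delta}\Big]ds ,
\end{equation}
where $c_0$ depends only on $f$, $\delta$ and $U$.

Put $c_1=4c_0/\delta$. Choose $\epsilon$ small and $t_0$ large, so that $c_1(\epsilon+c_1t_0^{-\delta/2})\le1$ and $c_1t_0^{-\delta}\le1$. If $t\ge t_0$ and $E(s)\le c_1s^{-\delta}$ on $[t,T]$, the inequality returns $E(t)\le\frac12c_1t^{-\delta}$. By continuity the solution exists on $[t_0,T]$, and
\begin{equation}\label{decay}
E(t)\le c_1t^{-\delta}
\end{equation}
uniformly in $T$. The equation then gives $\|X^I\partial_t^2w\|_{L^2}\lesssim t^{-\delta}$ for $|I|\le1$. By compactness, a sequence of these solutions with $T\to\infty$ converges locally in $C^1$. The limit obeys Eq.\ (\ref{decay}) and solves Eq.\ (\ref{reduced}) for $u>-1$, with the original $V$.

\emph{Gauge condition.} For finite $T$, the Bianchi identity and the scalar equation give $\tilde\square\Upsilon_a+\tilde R_a{}^b\Upsilon_b=0$ for $u>-1$. At $t=T$ we have $\Upsilon=0$, and $\partial_t\Upsilon$ is linear in $\partial_t^2w$. So $\|\partial_t\Upsilon\|_{L^2(S_T)}\lesssim T^{-1-\delta}$, by Eq.\ (\ref{sources}).

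Cut off this linear equation with $\theta$ as before, and let $\hat\Upsilon$ be its solution with data $(0,\theta\,\partial_t\Upsilon)$. It vanishes for $u\ge U$. The terms $\partial^2w\,\hat\Upsilon$ are controlled by Eq.\ (\ref{product}), and the other lower order coefficients are $O((\epsilon+E)/t)$. Gronwall's inequality gives
$$
\|\partial\hat\Upsilon(t)\|_{L^2}\lesssim(T/t)^{c_2\epsilon}\,T^{-1-\delta},
$$
with $c_2$ independent of $\epsilon$ and $T$. This tends to zero as $T\to\infty$ if $c_2\epsilon\le1$.

To compare $\hat\Upsilon$ with $\Upsilon$, put $\tau=u-t^{-\delta/2}$. In the shell $\tg^{ab}k_ak_b=O(t^{-1-\delta})$, so for large $t_0$
$$
\tg^{ab}\partial_a\tau\,\partial_b\tau=-\delta\,t^{-1-\delta/2}+O(t^{-1-\delta})<0 .
$$
The region $\tau>-\frac12$, $t_0\le t\le T$ thus has a spacelike lateral boundary and lies in the past domain of dependence of its top. It lies in $u>-1$ and contains all points with $u\ge0$. Hence $\Upsilon=\hat\Upsilon$ there. In the limit $\Upsilon=0$ for $u\ge0$, and Eq.\ (\ref{einstein}) holds.

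By Eqs.\ (\ref{sources}) and (\ref{decay}), the physical fields satisfy
\begin{equation}\label{asym}
g_{ab}=\eta_{ab}+\frac{C_{ab}-\psi\,\eta_{ab}}r+O(r^{-1-\delta}),\qquad F=1+\frac\psi r+O(r^{-1-\delta}),
\end{equation}
with the same bound on the first derivatives of the remainders. Then $\Gamma_a(g)=\dot\psi k_a/r+O(r^{-1-\delta})$. Since $k$ is null for $\eta$, Eq.\ (\ref{wz2}) holds with $e=r^{-1-\delta}$. The bounds on $\partial^2w$ show in addition that Eq.\ (\ref{tidal}) holds in $L^2$ over $(u,\omega)$ on each time slice, with error $O(t^{-\delta})$.

\medskip\noindent
{\bf Result 3.} \emph{Let $f=R+\alpha|R|^n$ with $1<n<3/2$, or more generally assume the conditions at Eq.\ (\ref{margin}). For each $U>0$ there are $\epsilon,t_0>0$ with the following property. Any smooth waveforms $C_{ij}(u,\omega)$ and $\psi(u,\omega)$ as above are realized by an exact vacuum solution on $\{t\ge t_0,\ r\le t\}$, which is flat for $u\ge U$ and obeys Eq.\ (\ref{asym}). Its radiation is of class $N_3$ wherever $\ddot C_{ij}$ and $\ddot\psi$ are both nonzero.}

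\section*{7. Propagation of a Pulse in the Power Law Model}

Result 1 assumes that the waveform has a limit. In spherical symmetry the threshold can also be derived from the initial value problem, with no assumption at infinity. Take the model (\ref{model}) with $\alpha>0$ and $1<n\le2$. Then $q\ge1$, $V\simeq|\phi|^{q+1}$, $|V'|\lesssim|\phi|^q$, and $V'$ is Lipschitz.

On the ray $u=0$ we give the data of a Schwarzschild spacetime of mass $M_0$,
$$\rho=v/2,\qquad Y=0,\qquad\lambda=\tfrac12,\qquad K=(1-2M_0/\rho)^{-1}.$$
There $(\ln N)_v=Z+(\ln K)_v=0$, so $\mathcal C=0$. On $v=v_0$, $0\le u\le U$, we set $\nu=-\frac12$ and $Y=\psi_0(u)$. The pulse $\psi_0$ is any $C^2$ function with $\psi_0(0)=\dot\psi_0(0)=0$. Picard iteration solves Eqs.\ (\ref{ueq}) and (\ref{veq}) uniquely. The solution continues as long as the unknowns stay bounded, $\phi$ stays small, and $\rho$, $K$ and $-\nu$ stay away from zero.

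The Hawking mass $m=\frac\rho2(1-2\lambda/K)$ of $\tg$ satisfies
\begin{equation}\label{mass}
m_u=\tfrac12\nu V\rho^2+\frac{3\lambda\rho^2\phi_u^2}{4K\nu},\qquad
m_v=\tfrac12\lambda V\rho^2+\frac{3\rho^2\phi_v^2}{4K},\qquad
Z=K\Big(\frac m{\rho^2}-\frac{V\rho}2\Big).
\end{equation}
Suppose that $-2\nu$, $2\lambda$ and $K$ lie in $[\frac12,2]$ on a rectangle $[0,u_1]\times[v_0,v_1]$. Then $\rho\simeq r$, $m_u\le0$ and $m_v\ge0$. Hence $m(u,v_0)\le m\le M_0$, and $m(u,v_0)$ is bounded below independently of $v_0$. Integration of Eq.\ (\ref{mass}) gives
\begin{equation}\label{flux}
\int\rho^2\phi_u^2\,du\lesssim1,\qquad\int\rho^2V\,dv\lesssim1 .
\end{equation}
It follows that $|\phi|\lesssim1/r$, $|Z|\lesssim1/r$ and $\int|Z|\,dv\lesssim1/v_0$. The equations for $\nu_v$, $\lambda_u$ and $K_u$ then show that $-2\nu$, $2\lambda$ and $K$ equal $1+O(1/v_0)$. For large $v_0$ this improves the assumed bounds. Since $p$ is bounded on bounded rectangles by Eq.\ (\ref{veq}), the solution exists for $0\le u\le U$ and all $v\ge v_0$.

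Integrating $Y_{uv}=p_v$ from $u=0$, we find
\begin{equation}
|Y_v|\lesssim v^{1-q}+v^{-3}.
\end{equation}
For $q>2$ this is integrable, and $Y$ converges uniformly. For $q\le2$ the variable $s=\int_{v_0}^vv^{1-q}dv$ tends to infinity. In this variable $|\partial_sY|\lesssim1$, while Eq.\ (\ref{flux}) gives $\int|Y|^{q+1}ds\lesssim1$. A Lipschitz function with this property tends to zero. The convergence is uniform in $u$, because Eq.\ (\ref{flux}) also bounds $\int Y_u^2\,du$. Finally, $r(F-1)=Y+O(1/r)$.

\medskip\noindent
{\bf Result 4.} \emph{Let $\alpha>0$ and $1<n\le2$. For any $M_0$ and $\psi_0$, and all sufficiently large $v_0$, the solution extends to $v=\infty$. If $n<3/2$, then $r(F-1)$ converges uniformly to $\psi_0+O(v_0^{2-q}+v_0^{-2})$. If $3/2\le n\le2$, then $r(F-1)$ converges uniformly to zero.}

\section*{8. Conclusions}

We have classified the metric $f(R)$ models of the class (\ref{class}) which can send a pure breathing mode to infinity. The deciding quantity is the integral (\ref{crit}). It diverges whenever $f'(R)-1=O(|R|^{1/2})$, and so for every twice differentiable model. It also settles borderline cases. For example, $f'(R)=1+\mathrm{sgn}(R)\,|R|^{1/2}\big|\ln|R|\big|^\beta$ admits the mode exactly when $\beta>1/2$.

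The power law model $R+\alpha|R|^n$ has three regimes in $1<n\le2$. For $n=2$ the scalar field is massive. For $3/2\le n<2$ it is massless, but its self-interaction removes the $1/r$ signal, so the mass alone gives the wrong answer. For $1<n<3/2$ there are exact waves of class $N_3$. Their Ricci scalar is nonzero, with $|R|\sim|\psi/(n\alpha r)|^{1/(n-1)}$ where $\psi\ne0$, but it decays faster than the tidal field. This is how a scalar wave can be purely transverse, as proposed for $\alpha R^2$ in \cite{gogoi}, on a flat background where the theory is not degenerate.

These results concern the wave zone of vacuum solutions around flat space. They do not cover de Sitter backgrounds or models with $f'(0)=0$, and the construction without symmetry requires small waveforms. We have not studied the generation of these waves by matter, the global stability of the vacuum, or solar system constraints. Those steps are needed before the models can be compared with searches for the breathing correlation in pulsar timing arrays \cite{lee}.

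\begin{thebibliography}{99}
\bibitem{eardley} D. M. Eardley, D. L. Lee and A. P. Lightman, Phys. Rev. D {\bf 8}, 3308 (1973).
\bibitem{sotiriou} T. P. Sotiriou and V. Faraoni, Rev. Mod. Phys. {\bf 82}, 451 (2010).
\bibitem{liang} D. Liang, Y. Gong, S. Hou and Y. Liu, Phys. Rev. D {\bf 95}, 104034 (2017), arXiv:1701.05998.
\bibitem{gong} Y. Gong and S. Hou, arXiv:1709.03313.
\bibitem{gogoi} D. J. Gogoi and U. D. Goswami, arXiv:1901.11277.
\bibitem{du} X.-D. Du and P.-C. Li, arXiv:2409.19535.
\bibitem{radha} R. Radhakrishnan {\it et al.}, arXiv:2601.01028.
\bibitem{sriv} S. Srivastava, U. K. Dash and M. M. Verma, arXiv:2606.23056.
\bibitem{hell} A. Hell, D. L\"ust and G. Zoupanos, JHEP {\bf 02}, 039 (2024).
\bibitem{barker} W. Barker and D. Glavan, arXiv:2510.08201.
\bibitem{casado} A. Casado-Turri\'on, \'A. de la Cruz-Dombriz and A. Dobado, arXiv:2412.09366.
\bibitem{alves} M. E. S. Alves, O. D. Miranda and J. C. N. de Araujo, arXiv:0908.0861.
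\bibitem{hou} S. Hou and Z.-H. Zhu, JHEP {\bf 01}, 083 (2021).
\bibitem{tahura} S. Tahura, D. A. Nichols, A. Saffer, L. C. Stein and K. Yagi, Phys. Rev. D {\bf 103}, 104026 (2021).
\bibitem{maibach} D. Maibach, arXiv:2608.14204.
\bibitem{liu} C. Liu and X. Zhang, arXiv:2312.01440.
\bibitem{yang} S. Yang, arXiv:1908.00606.
\bibitem{glassey} R. T. Glassey, Trans. Amer. Math. Soc. {\bf 182}, 187 (1973).
\bibitem{christodoulou} D. Christodoulou, Commun. Pure Appl. Math. {\bf 46}, 1131 (1993).
\bibitem{dafermos} M. Dafermos, Adv. Theor. Math. Phys. {\bf 9}, 575 (2005).
\bibitem{choquet} Y. Choquet-Bruhat, Commun. Math. Phys. {\bf 12}, 16 (1969).
\bibitem{lindblad} H. Lindblad and V. Schlue, arXiv:1711.00822.
\bibitem{friedrich} H. Friedrich, Commun. Math. Phys. {\bf 100}, 525 (1985).
\bibitem{hkm} T. J. R. Hughes, T. Kato and J. E. Marsden, Arch. Ration. Mech. Anal. {\bf 63}, 273 (1977).
\bibitem{sogge} C. D. Sogge, {\it Lectures on Non-Linear Wave Equations}, 2nd ed. (International Press, 2008), Chap. I.
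\bibitem{lee} K. J. Lee, F. A. Jenet and R. H. Price, Astrophys. J. {\bf 685}, 1304 (2008).
\end{thebibliography}

\end{document}
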